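\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cgen}[1]{\overline{\langle #1\rangle}}
\newcommand{\wh}{\widehat}

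\title[Infinite profinite genus among `by-free' extensions]{The exact range of infinite profinite genus among extensions with free quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\ge2$ and let $N$ be a finitely generated free, free abelian or closed orientable surface group. We determine when infinitely many pairwise non-isomorphic groups $N\rtimes F_m$ can have the same profinite completion. This happens unless $N$ is cyclic, or $N=F_2$, or $N=\Z^2$ and $m=2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and related results}

The \emph{profinite genus} of a residually finite group within a given class is the set of isomorphism types in that class which share its profinite completion. We study whether the genus is finite within the class of semidirect products $N\rtimes F_m$, for a fixed kernel $N$ and a fixed $m\ge 2$. Earlier work points in both directions.

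\subsubsection{Infinite families}

Pickel \cite{Pic} found finitely presented metabelian groups of infinite genus, and Bridson \cite{Bri} found infinitely many finitely presented subgroups of one group whose inclusions induce isomorphisms of completions. The closest predecessor of this article is Piwek's \cite{Piw}. Building on Grunewald and Zalesskii \cite{GZ}, he showed that inequivalent generating tuples of one subgroup of $\out(N)$ give, under suitable hypotheses, non-isomorphic groups with the same completion. He obtained infinite families $N\rtimes F_2$ for $N=F_n$ with $n\ge10$, for $N=\Z^n$ with $n\ge12$, and for the fundamental group $N=\Sigma_g$ of a closed orientable surface of genus $g\ge5$.

More sources of inequivalent generating \emph{pairs} have appeared since. Kapovich \cite{Kap} constructs infinitely many Nielsen classes of pairs in $\GL_n(\Z)$ and $\out(F_n)$ for $n\ge8$, and describes similar work of Hirose and Monden on mapping class groups. Yang \cite{Yan} has further results for mapping class groups, for $\aut(F_n)$ with $n\ge4$, and for arithmetic quotients of these groups. Such pairs can serve as input for Piwek's construction. They are distinguished by their commutators, an invariant which is special to $m=2$.

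\subsubsection{Finiteness results}

Virtually polycyclic groups, such as $\Z^n\rtimes\Z$, have finite genus within their class \cite{GPS}. Bridson, Reid and Wilton \cite{BRW} proved that the groups $F_2\rtimes\Z$ are distinguished from one another by their completions, although Nyberg-Brodda \cite{NB} has shown that this fails for free-by-cyclic groups of larger rank. Liu \cite{Liu} proved that finite-volume hyperbolic $3$-manifold groups have finite genus within their class; see also the recent work of Xu \cite{Xu}. We know of no earlier finiteness theorem covering all groups $F_2\rtimes F_m$ or $\Z^2\rtimes F_2$.

\subsection{Original results}

A homomorphism $\varphi\colon F_m\to\out(N)$ lifts to $\aut(N)$. The resulting group $G_\varphi=N\rtimes F_m$ does not depend on the lift, up to isomorphism. We call two homomorphisms \emph{equivalent} if they differ by an automorphism of $F_m$ and conjugation in $\out(N)$. Equivalent homomorphisms give isomorphic groups. For $T\le\out(N)$ we write $\cl(T)$ for the closure of its image in $\out(\wh N)$.

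Our first result is a version of \cite[Theorem A]{Piw} for infinite families. It needs no assumption on centralisers in $N$, and the images may be free and may vary.

\begin{thmx}\label{A}
Let $N$ be finitely generated and $m\ge2$. Let $\varphi_i\colon F_m\to\out(N)$ be infinitely many pairwise inequivalent homomorphisms such that $\cl(\im\varphi_i)$ does not depend on $i$. Then the groups $G_{\varphi_i}$ have isomorphic profinite completions and represent infinitely many isomorphism types.
\end{thmx}

The main result gives the exact range of \cite[Theorem B]{Piw}, for all $m\ge2$.

\begin{thmx}\label{B}
Let $m\ge2$, and let $N$ be a finitely generated free group, a finitely generated free abelian group, or the fundamental group of a closed orientable surface. There are infinitely many pairwise non-isomorphic groups $N\rtimes F_m$ with isomorphic profinite completions if and only if one of the following holds:
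\begin{itemize}
\item $N=F_n$ with $n\ge3$;
\item $N=\Sigma_g$ with $g\ge2$;
\item $N=\Z^n$ with $n\ge3$, or $N=\Z^2$ and $m\ge3$.
\end{itemize}
All these groups are residually finite and of type $F$.
\end{thmx}

For $m\ge3$ the kernels $F_2$ and $\Z^2$ thus behave differently, although they have the same outer automorphism group. The hardest part of Theorem~\ref{B} is finiteness for $N=F_2$, which rests on the following result.

\begin{thmx}\label{C}
Let $T_0\le\out(F_2)$ be finitely generated. The finitely generated subgroups $T\le\out(F_2)$ for which $\cl(T)$ is conjugate to $\cl(T_0)$ in $\out(\wh{F_2})$ form finitely many conjugacy classes.
\end{thmx}

The finiteness in Theorem~\ref{B} is relative to the class of groups $N\rtimes F_m$. We make no claim about the genus among all finitely generated groups, or about $m=1$.

\subsection{How this paper is structured}

Section~\ref{s:aux} collects known facts about profinite groups. Section~\ref{s:ext} translates our problem into one about homomorphisms $F_m\to\out(N)$. The infinite families are built in Section~\ref{s:inf}. Section~\ref{s:gl} contains finiteness results for $\GL_2(\Z)$, including the case $\Z^2\rtimes F_2$, and Section~\ref{s:F2} proves Theorem~\ref{C}. Theorems~\ref{A} and~\ref{B} are deduced in Section~\ref{s:final}.

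\section{Auxiliary results on profinite groups}\label{s:aux}

Homomorphisms of profinite groups are continuous, and a bar denotes closure in a profinite completion. A subgroup of a finitely generated group $\Gamma$ is called \emph{standard} if it is the intersection of all subgroups of index at most $j$, for some $j$. Standard subgroups have finite index, and every finite-index subgroup contains one. Their closures are invariant under $\aut(\wh\Gamma)$. The groups $\aut(\wh\Gamma)$ and $\out(\wh\Gamma)$ are profinite.

If $N$ is finitely generated, then $\wh{G_\varphi}=\wh N\rtimes\wh{F_m}$, and $G_\varphi$ is residually finite whenever $N$ is \cite[Proposition 2.1]{Piw}.

\begin{proposition}\label{facts}
Let $F$ be a non-abelian free group of finite rank, and let $H,K\le F$ be finitely generated.
\begin{enumerate}
\item[(a)] $H$ is a free factor of a finite-index subgroup of $F$, so $\overline H\cong\wh H$ \cite{Hal}.
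\item[(b)] Every double coset $HgK$ is closed in the profinite topology of $F$ \cite{RZ93}.
\item[(c)] The normaliser of $\overline H$ in $\wh F$ is the closure of the normaliser of $H$ in $F$ \cite{RZ14}.
\item[(d)] $\wh F$ has trivial centre, and its non-trivial topologically finitely generated closed normal subgroups are open \cite[Chapter 8]{RZ}.
\item[(e)] An automorphism of $\wh F$ preserving every open normal subgroup is inner \cite{Jar}.
\item[(f)] Two surjections from $\wh F$ onto the same profinite group differ by an automorphism of $\wh F$ (Gasch\"utz' Lemma; see \cite[Corollary 2.3]{Piw}).
\end{enumerate}
\end{proposition}

\begin{theorem}[Wilton--Zalesskii {\cite[Proposition 3.1]{WZ}}]\label{WZ}
Let $M$ be a finite-volume hyperbolic $3$-manifold. Every closed abelian subgroup of $\wh{\pi_1M}$ which is not procyclic is conjugate into the closure of a cusp subgroup.
\end{theorem}

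\section{Group extensions}\label{s:ext}

\subsection{Isomorphic completions}

The first proposition is a small variation on \cite[Proposition 2.8]{GZ} and the argument in \cite[\S3.2]{Piw}.

\begin{proposition}\label{same}
Let $N$ be finitely generated and $\varphi,\psi\colon F_m\to\out(N)$, with $m\ge2$. If $\cl(\im\varphi)=\cl(\im\psi)$, then $\wh{G_\varphi}\cong\wh{G_\psi}$.
\end{proposition}

\begin{proof}
The induced maps $\wh{F_m}\to\out(\wh N)$ have the same image. By Proposition~\ref{facts}(f) we may assume they are equal. The two actions on $\wh N$ then differ, on each basis element $t_j$, by conjugation by some $n_j\in\wh N$. The identity on $\wh N$ and $t_j\mapsto n_jt_j$ define the isomorphism.
\end{proof}

There is a converse for kernels of rank two.

\begin{proposition}\label{converse}
Let $N=\Z^2$ or $F_2$, and $\varphi,\psi\colon F_m\to\out(N)$, with $m\ge2$. If $\wh{G_\varphi}\cong\wh{G_\psi}$, then $\cl(\im\varphi)$ and $\cl(\im\psi)$ are conjugate in $\out(\wh N)$.
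\end{proposition}

\begin{proof}
Let $K\triangleleft\wh{G_\varphi}$ correspond to the copy of $\wh N$ in $\wh{G_\psi}$. If $K=\wh N$, the isomorphism restricts to an automorphism of $\wh N$ which conjugates one outer image to the other.

Suppose $K\ne\wh N$. Since $\wh{F_m}$ is Hopfian, $K$ has non-trivial image in $\wh{G_\varphi}/\wh N=\wh{F_m}$. By Proposition~\ref{facts}(d) this image has finite index $k$, so it is free profinite of rank $1+k(m-1)$. This forces $N=F_2$, $m=2$ and $k=1$, and $K$ maps isomorphically onto $\wh{F_m}$. Thus $\wh{G_\varphi}=\wh N\times K$, and both outer actions are trivial.
\end{proof}

\subsection{Non-isomorphic extensions}

We do not need the kernel to be unique. It is enough that there are finitely many candidates for it.

\begin{proposition}\label{finitetoone}
A finitely generated group $G$ has only finitely many finitely generated normal subgroups $K$ with $G/K$ non-abelian free. Consequently, for $N$ finitely generated and $m\ge2$, only finitely many equivalence classes of $\varphi\colon F_m\to\out(N)$ satisfy $G_\varphi\cong G$.
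\end{proposition}

\begin{proof}
There are finitely many surjections $q_j\colon G\to L_j$ onto limit groups such that every homomorphism from $G$ to a free group factors through one of them \cite[\S5]{Sel}. Suppose $G\to G/K$ factors through $q_j$. Then $L_j$ is non-abelian, and $q_j(K)$ is a finitely generated normal subgroup of infinite index. Bridson and Howie \cite{BH} proved that such a subgroup of a non-abelian limit group is trivial. Hence $K=\ker q_j$.

Finally, a normal subgroup $K\cong N$ with $G/K\cong F_m$ determines the outer action up to equivalence.
\end{proof}

\section{Infinitely many actions with the same closure}\label{s:inf}

\subsection{Free products with the trefoil group}

Let $B=\gen{x,y\mid x^2=y^3}$ be the trefoil group, which is one of the torus link groups used in \cite{Piw}. It is torsion-free and freely indecomposable, it contains non-abelian free groups, and $\out(B)$ has order two \cite{Sch}.

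The \emph{relation module} of a surjection $F_m\to T$ is the abelianisation of its kernel, viewed as a $\Z T$-module. It is the first homology of the corresponding Cayley graph. Let $M_i$ be the relation module of the generating pair $(x^{2i+1},y^{3i+1})$ of $B$. Berridge and Dunwoody \cite{BD} proved that the $M_i$ represent infinitely many isomorphism types of $\Z B$-modules. Nicholson \cite{Nic} has used these modules over free products, and we do the same.

Recall that surjections $\varphi,\psi\colon F_m\to T$ are \emph{T-equivalent} if $\gamma\varphi=\psi\varepsilon$ for some $\gamma\in\aut(T)$ and $\varepsilon\in\aut(F_m)$.

\begin{proposition}\label{Tsystems}
For every $m\ge2$ there are infinitely many T-equivalence classes of surjections from $F_m$ onto $T=B*F_{m-2}$.
\end{proposition}

\begin{proof}
Let $\varphi_i$ be given by $(x^{2i+1},y^{3i+1})$ followed by a basis of $F_{m-2}$. Its Cayley graph is a tree of copies of the corresponding Cayley graph of $B$, so its relation module is $\Z T\otimes_{\Z B}M_i$.

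Suppose $\gamma\varphi_i=\varphi_j\varepsilon$. By the Kurosh subgroup theorem, $\gamma(B)$ is conjugate to $B$. Changing $\gamma$ and $\varepsilon$ by inner automorphisms, we may assume $\gamma(B)=B$. Now $\varepsilon$ induces a $\gamma$-semilinear isomorphism of relation modules. Thus
\[
\Z T\otimes_{\Z B}M_i\cong\Z T\otimes_{\Z B}M_j^\gamma,
\]
where $M_j^\gamma$ is $M_j$ with the action twisted by $\gamma|_B$. Extending scalars along the retraction $T\to B$ gives $M_i\cong M_j^\gamma$. Twisting by an inner automorphism does not change the isomorphism type of a module. So each T-equivalence class accounts for at most two isomorphism types among the $M_i$.
\end{proof}

\subsection{Finding these groups in $\out(N)$}

Let a group $\Gamma$ act by isometries on a geodesic hyperbolic space. A loxodromic element $g$ is \emph{WPD} if for every point $o$ and every $\epsilon>0$ there is $M>0$ such that only finitely many elements of $\Gamma$ move both $o$ and $g^Mo$ by at most $\epsilon$. The next lemma is a ping-pong argument in the style of Abbott and Dahmani \cite{AD}.

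\begin{lemma}\label{pingpong}
If $g\in\Gamma$ is WPD and $H\le\Gamma$ is torsion-free and fixes a point $o$, then $\gen{H,g^kHg^{-k}}\cong H*H$ for all large $k$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that triangles are $\delta$-thin and Gromov products satisfy the $\delta$-hyperbolic inequality. Choose $\nu$ so that $g^so$ is within $\nu$ of any geodesic $[o,g^ko]$ whenever $0\le s\le k$. Let $M$ be given by the WPD property for $\epsilon=2\nu+\delta$. Then
\[
D=\{h\in H: d(g^Mo,hg^Mo)\le\epsilon\}
\]
is finite. Put $\pi_k(h)=(g^ko\cdot hg^ko)_o$. If $k\ge M$ and $\pi_k(h)\ge d(o,g^Mo)+\nu$, then thinness gives $h\in D$.

Suppose that the numbers $\pi_k(h)$, for $k\ge M$ and $1\ne h\in H$, are unbounded. Then they are unbounded for a single $1\neq h\in D$. Since $\pi_k(h^r)\ge\pi_k(h)-r\delta$, every positive power of $h$ lies in $D$. This is impossible, as $H$ is torsion-free. The same reasoning applies to $g^{-1}$. Hence there is $c$ with $\pi_{\pm k}(h)\le c$ for all large $k$ and all $1\ne h\in H$.

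Put $o'=g^ko$. Let $w=h_1h_1'\cdots h_nh_n'$, with $h_i\in H$ and $h_i'\in g^kHg^{-k}$ all non-trivial. In the sequence
\[
o,\quad h_1o',\quad h_1h_1'o,\quad h_1h_1'h_2o',\quad\dots,\quad wo,
\]
consecutive points are at distance $d(o,o')$, and the Gromov product of the two neighbours at each intermediate point is at most $c$. For $k$ large in terms of $c$ and $\delta$, the local-to-global principle gives $wo\ne o$. Every element of the free product is conjugate either into a factor or to such a word, so the lemma follows.
\end{proof}

\begin{proposition}\label{embed}
Let $N=F_n$ with $n\ge3$, or $N=\Sigma_g$ with $g\ge2$. Then $\out(N)$ contains $B*F_{m-2}$ for every $m\ge2$.
\end{proposition}

\begin{proof}
The mapping class group of a one-holed torus, relative to its boundary, is $B$ \cite[\S3.6.4]{FM}. It embeds in the mapping class group of a closed surface of genus $g\ge2$ \cite[Theorem 3.18]{FM}, hence in $\out(\Sigma_g)$, and it fixes a vertex of the curve graph. This graph is hyperbolic \cite{MM}, and pseudo-Anosov elements act on it as WPD elements \cite{BFu}.

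Using a basepoint on the boundary, $B$ also embeds in $\aut(F_2)$. Extend these automorphisms by the identity on the second factor of $F_n=F_2*F_{n-2}$. No non-trivial extension is inner, so $B$ embeds in $\out(F_n)$. It fixes the vertex $[F_2]$ of the free factor graph. This graph is hyperbolic, and fully irreducible elements act on it as WPD elements \cite{BFe}.

In both cases Lemma~\ref{pingpong} gives a copy of $B*B$, which contains $B*F_{m-2}$.
\end{proof}

\subsection{Free abelian kernels}

For $m=2$ we use the classical commutator invariant, as in \cite{Kap,Yan}.

\begin{proposition}\label{Z3}
For $n\ge3$ there are infinitely many inequivalent homomorphisms $F_2\to\GL_n(\Z)$ with the same image.
\end{proposition}

\begin{proof}
Let $E_{ij}$ be the elementary matrices in $\SL_3(\Z)$, and put
\[
A=A_k=\begin{pmatrix}0&0&1\\1&0&0\\0&1&-k\end{pmatrix}.
\]
Direct computation, with $[g,h]=ghg^{-1}h^{-1}$, gives
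\begin{gather*}
AE_{12}A^{-1}=E_{21}^kE_{23},\qquad A^2E_{12}A^{-2}=E_{31}E_{32}^k,\\
[E_{31}E_{32}^k,E_{12}]=E_{32},\qquad A^{-1}E_{32}A=E_{21}.
\end{gather*}
So $\gen{A_k,E_{12}}$ contains $E_{32}$, $E_{31}$, $E_{21}$ and $E_{23}$, and it equals $\SL_3(\Z)$. Both $[A_k,E_{12}]$ and its inverse have trace $3-k$. Every automorphism of $F_2$ sends the commutator of a basis to a conjugate of itself or of its inverse. Hence the pairs $(A_k,E_{12})$, extended by an identity block, are pairwise inequivalent.
\end{proof}

For $m\ge3$ we let the image vary. Write
\[
U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad L(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad \Delta=\gen{U(2),L(2)}.
\]
Sanov's group $\Delta$ is free on these two generators. It contains the principal congruence subgroup $\Gamma(4)$ of level $4$, so it has finite index in $\GL_2(\Z)$.

\begin{proposition}\label{Z2}
For $n\ge2$ and $m\ge3$ there are infinitely many inequivalent homomorphisms $F_m\to\GL_n(\Z)$ whose images have the same closure in $\GL_n(\wh\Z)$.
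\end{proposition}

\begin{proof}
First let $n=2$. The subgroup $H=\gen{U(4),L(4)}$ has infinite index in $\Delta$. Its closure contains $U(4s)$ and $L(4s)$ for all $s\in\wh\Z$, hence contains $\SL_2(\Z_p)$ for every odd prime $p$. For $s\in\Z_2$ and $e=1+16s$ we have
\[
U(4s)L(4)=L(4/e)\diag(e,e^{-1})U(4s/e).
\]
So the closure contains these diagonal matrices. By Gaussian elimination it contains the level $16$ subgroup of $\SL_2(\Z_2)$. Therefore $\Delta\cap\cl(H)$ has finite index in $\Delta$.

By Proposition~\ref{facts}(a), $\Delta\cap\cl(H)$ has a finite-index subgroup $\Delta'=H*J$, and $J\ne1$. Passing to the kernel of a map onto a large finite cyclic group which kills $H$, we may assume that $J$ has rank at least $m-2$. Take $c_1,\dots,c_{m-2}$ from a basis of $J$ and put
\[
T_k=\gen{U(4),L(4),c_1^k,c_2,\dots,c_{m-2}},\qquad k\ge1.
\]
These groups are $m$-generated, and $\cl(T_k)=\cl(H)$. Their images in the abelianisation of $\Delta'$ are distinct, so no two are conjugate in $\Delta'$. As $\Delta'$ has finite index, they form infinitely many conjugacy classes in $\GL_2(\Z)$.

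For $n>2$, extend by an identity block. The summand $\Z^2\le\Z^n$ is the smallest one containing $(t-I)\Z^n$ for all $t\in T_k$. So any conjugacy between the extended groups restricts to a conjugacy in $\GL_2(\Z)$.
\end{proof}

\section{Finiteness in $\GL_2(\Z)$}\label{s:gl}

In this section closures are taken in $\GL_2(\wh\Z)$. We use the following standard facts. The group $\GL_2(\Z)$ is virtually free, so it has finitely many conjugacy classes of finite subgroups, and every infinite finitely generated subgroup has finite index in its normaliser. Torsion elements have order dividing $12$. The centraliser of an element of infinite order has the form $\{\pm I\}\times\Z$.

\subsection{Nielsen classes and virtually cyclic subgroups}

\begin{lemma}\label{nielsen}
For every $T\le\GL_2(\Z)$ and every $m$, the surjections $F_m\to T$ form finitely many $\aut(F_m)$-orbits.
\end{lemma}

\begin{proof}
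A homomorphism $F_m\to\PGL_2(\Z)$ has $2^m$ lifts, so we may work with a finitely generated $T\le\PGL_2(\Z)$. By Grushko's theorem, every generating tuple of a free product is Nielsen equivalent to a concatenation of generating tuples of the factors. So we may assume $T$ is freely indecomposable. The claim is clear if $T$ is finite or cyclic.

For the remaining case we use a theorem of Kapovich and Weidmann \cite[Theorem 1.3, with $l=k-1$]{KW}. Let $T$ be a hyperbolic group in which finitely generated subgroups are quasiconvex and non-trivial torsion elements have finite centralisers. Then every $k$-tuple, $k\ge2$, which generates a freely indecomposable non-cyclic subgroup is Nielsen equivalent to a conjugate of one of finitely many tuples.

Our $T$ satisfies these hypotheses. It is virtually free, and a non-trivial torsion element of $\PGL_2(\Z)$ cannot commute with an element of infinite order, by the description of centralisers above. Finally, conjugating a generating tuple of $T$ by an element of $T$ does not change its Nielsen class.
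\end{proof}

\begin{lemma}\label{cyclic}
Let $T_0\le\GL_2(\Z)$ be virtually cyclic. The subgroups $T\le\GL_2(\Z)$ with $\cl(T)$ conjugate to $\cl(T_0)$ form finitely many conjugacy classes.
\end{lemma}

\begin{proof}
The finite case is clear, so let $T_0$ be infinite. Then $T$ is infinite and virtually abelian, hence virtually $\Z$. Its elements of infinite order all centralise one such element. So the twelfth powers in $T$ generate an infinite cyclic normal subgroup $\gen h$, with $\det h=1$ and $\tr h\ge2$.

The twelfth powers in $\cl(T)$ topologically generate $\cl(\gen h)$. Hence the conjugacy class of $\cl(T)$ determines the completion of $\Z^2/(h-I)\Z^2$, and therefore this abelian group itself. If it is finite, its order is $\tr h-2$, and $\SL_2(\Z)$ has finitely many conjugacy classes of any given trace greater than $2$. If it is $\Z\oplus\Z/s$, then $h$ is conjugate to $U(s)$. Thus there are finitely many choices for $\gen h$ up to conjugacy. The group $T$ lies between $\gen h$ and its normaliser, which leaves finitely many possibilities.
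\end{proof}

\subsection{Pairs of matrices}

\begin{proposition}\label{pairs}
Fix $T_0\le\GL_2(\Z)$. There are finitely many equivalence classes of $\varphi\colon F_2\to\GL_2(\Z)$ with $\cl(\im\varphi)$ conjugate to $\cl(T_0)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{nielsen} and~\ref{cyclic} we may assume that $T_0$ is not virtually cyclic. Then neither is $T=\im\varphi$. Let $A_1,A_2$ be the images of a basis, and put $\kappa=\tr[A_1,A_2]$. As $T$ is not soluble, it is absolutely irreducible and $\kappa\ne2$.

By the Cayley--Hamilton theorem, the $\Z$-span of $T$ in $M_2(\Z)$ is spanned by $I,A_1,A_2,A_1A_2$. The determinant of the coordinates of these four matrices is
\[
\pm\det(A_1A_2-A_2A_1)=\pm(\kappa-2),
\]
as one checks for diagonal $A_1$. So $|\kappa-2|$ is the index of the $\wh\Z$-span of $\cl(T)$ in $M_2(\wh\Z)$. This index depends only on $T_0$, so we may fix $K=\kappa+2\ne4$.

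We now run Markoff's descent. Multiplying those $A_j$ which have determinant $-1$ by $i$ gives $\rho\colon F_2\to\SL_2(\mathbb C)$, with traces in $\Z\cup i\Z$ and $|\tr\rho(w)|=|\tr\varphi(w)|$. For a basis $a,b$, let $x,y,z,z'$ be the traces of $\rho$ on $a,b,ab,ab^{-1}$. The Fricke identities give
\[
z+z'=xy,\qquad zz'=x^2+y^2-K.
\]
Changes of basis realise all permutations of $(x,y,z)$ and the move $z\mapsto z'$. Choosing a basis which minimises $|x|+|y|+|z|$, we may assume $|x|\le|y|\le|z|\le|z'|$. We claim that $|z|$ is bounded in terms of $T_0$. Assume $z\ne0$. The numbers $z,z'$ are both real or both imaginary, so there are two cases.

\emph{Case 1: $|z'|=|z|+|xy|$.} Then $|z|^2+|xyz|\le|x|^2+|y|^2+|K|$, so $|xyz|\le|x|^2+|K|$. If $x\ne0$, this gives $|z|\le|K|+1$. If $x=0$, then $y^2+z^2=K$, so either $|z|\le|K|$ or $|y|=|z|$. In the last situation $\varphi(a),\varphi(b),\varphi(ab)$ have trace zero modulo $|z|$, so their squares are $\pm I$ modulo $|z|$. The image of $T$ modulo $|z|$, and hence that of $T_0$, then has order at most $8$. Since $T_0$ is infinite, this bounds $|z|$.

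\emph{Case 2: $|z|+|z'|=|xy|$.} Then $|x|\ge2$. From $(|z|-|y|)(|z'|-|y|)\ge0$ we get $|zz'|\ge|y|^2(|x|-1)$, and so
\[
|y|^2(|x|-2)\le|x|^2+|K|.
\]
If $|x|\ge3$, this gives $|y|^2\le|K|+9$, and $|z|\le|xy|$ is bounded. If $|x|=2$, then $z=z'=xy/2$, so $K=x^2+y^2-x^2y^2/4$. As $K\ne4$, we have $x^2=-4$ and $K=2y^2-4$, which bounds $|z|=|y|$.

Thus, after a change of basis, there are finitely many possibilities for the traces and determinants of $A_1,A_2,A_1A_2$. These determine $\varphi$ up to conjugacy in $\GL_2(\mathbb Q)$. By the Jordan--Zassenhaus theorem, each such irreducible rational representation gives finitely many conjugacy classes of integral ones.
\end{proof}

\section{Detecting subgroups of $\out(F_2)$}\label{s:F2}

\subsection{Notation and overview}

Throughout this section $N=F_2=\gen{a,b}$ is the fundamental group of the punctured torus $S=(\R^2\smallsetminus\Z^2)/\Z^2$. The element $c=ab^{-1}a^{-1}b$ is a loop around the puncture, and $\out(N)=\GL_2(\Z)$. By Proposition~\ref{facts}(c), $\cgen c$ is its own normaliser in $\wh N$. We write $\ad_w$ for conjugation by $w$.

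\begin{proof}[Overview of the proof of Theorem~\ref{C}]
Suppose that $\alpha$ conjugates $\cl(T_0)$ to $\cl(T)$ and that $T_0$ is not virtually cyclic.
\begin{enumerate}
\item Show that $\alpha$ preserves the puncture.
\item Show that $\alpha$ commutes with $-I$ in $\out(\wh N)$.
\item Deduce that $\alpha$ induces a boundary-preserving automorphism of the completion of a pair of pants group $P$. It matches the closures of two subgroups $H_0,H\le P$ coming from $T_0$ and $T$.
\item Bound the number of self-crossings of $H$ in terms of $H_0$.
\item Show that only finitely many conjugacy classes of subgroups of $P$ have a given rank and a bounded number of self-crossings.\qedhere
\end{enumerate}
\end{proof}

\subsection{The puncture and the elliptic involution}

In this subsection $\phi$ is an automorphism of $N$ with $\phi(c)=c$ whose class in $\SL_2(\Z)$, also written $\phi$, has trace greater than $2$.

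\begin{lemma}\label{puncture}
Let $\alpha\in\aut(\wh N)$, and suppose that $\alpha\phi\alpha^{-1}$ preserves the conjugacy class of $c$. Then $\alpha$ sends $\cgen c$ to a conjugate of itself.
\end{lemma}

\begin{proof}
The group $N\rtimes_\phi\gen t$ is the fundamental group of a finite-volume hyperbolic $3$-manifold with one cusp, and $\gen{c,t}$ is the cusp subgroup. Put $c'=\alpha^{-1}(c)$. Since $\phi(c')$ is conjugate to $c'$, some $nt$ with $n\in\wh N$ commutes with $c'$. These two elements generate a closed subgroup isomorphic to $\wh\Z^2$. By Theorem~\ref{WZ} it is conjugate into $\cgen c\times\cgen t$, and the conjugator can be taken in $\wh N$. So a conjugate of $\cgen{c'}$ lies in $\cgen c$. As $\cgen{c'}$ is its own normaliser, that conjugate equals $\cgen c$.
\end{proof}

The idea of matching periodic orbits through Lefschetz numbers of finite covers, used in the next proof, is taken from Liu \cite{Liu}.

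\begin{proposition}\label{centraliser}
Suppose that $\Phi\in\aut(\wh N)$ preserves $\cgen c$, acts trivially on the abelianisation $\wh\Z^2$, and commutes with $\phi$ in $\out(\wh N)$. Then $\Phi$ is inner.
\end{proposition}

\begin{proof}
Write $\Phi\phi\Phi^{-1}=\ad_n\phi$. The element $n$ normalises $\cgen c$, so it lies in $\cgen c$ and is fixed by $\phi$. Hence
\begin{equation}\label{conj}
\Phi(\ad_w\phi^k)\Phi^{-1}=\ad_{\Phi(w)n^k}\phi^k\qquad(w\in\wh N,\ k\ge1).
\end{equation}
Fix a standard subgroup $U\le N$ and an element $w_0\in N$. We show that $\Phi(w_0)$ and $w_0$ are conjugate in $\wh N/\overline U=N/U$. Then $\Phi$ preserves every open normal subgroup, and Proposition~\ref{facts}(e) finishes the proof.

Let $f$ be the linear homeomorphism of $S$ given by $\phi$. Let $\tilde f$ be its lift to the universal cover $\tilde S$ with $\tilde fw\tilde f^{-1}=\phi(w)$ for $w\in N$. For a standard subgroup $V$, put $S_V=V\backslash\tilde S$, and let $S_V^+$ be the closed surface obtained by filling in the punctures.

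\textbf{Step 1: finding a fixed point.}
The surface $S_U^+$ is square-tiled. The expanding direction of $\phi$ has irrational slope, so the foliation in that direction has no saddle connections and is minimal. Take a small closed rectangle $R\subset S_U$ with sides in the two eigendirections. By minimality, every sufficiently long segment of a leaf in $S_U$ runs through the middle third of $R$ from end to end. For large $k$, the image of $R$ under $w_0\tilde f^k$ is a long thin rectangle along the foliation, so it also crosses $R$ from end to end. Hence $w_0\tilde f^k$ has a fixed point in $R$.

Fix such a $k$ which is divisible by $|N/U|$ and by the order of $\phi$ in $\aut(N/U)$. There is $w\in w_0U$ such that $w\tilde f^k$ fixes a point of $\tilde S$. Let $x\in S$ be the image of this point.

\textbf{Step 2: isolating it.}
Choose a standard $V\le U$ whose image $\Omega$ in $\Z^2=N^{\mathrm{ab}}$ is contained in $(I-\phi^k)\Z^2$. For $v\in N$, let $f_v$ be the homeomorphism of $S_V^+$ induced by $v\tilde f^k$. It covers the map
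\[
p\mapsto\phi^kp+p_0+[v]
\]
of $\R^2/\Omega$, where $p_0\in\Z^2$ does not depend on $v$. So every fixed point of $f_v$ lies over the single point $(I-\phi^k)^{-1}(p_0+[v])$ of $\R^2/\Z^2$. If $[v]\equiv[w]\pmod\Omega$, this point is $x$.

For such $v$, no puncture is fixed and every fixed point has index $-1$. The kernel of $H_1(S_V)\to H_1(S_V^+)$ is the permutation module on the punctures modulo a trivial module, so $f_v$ has trace $-1$ on it. The Lefschetz formula therefore reads
\begin{equation}\label{lef}
1-\tr\big(\ad_v\phi^k\mid V^{\mathrm{ab}}\big)=-\#\mathrm{Fix}(f_v).
\end{equation}

\textbf{Step 3: transporting it.}
Choose $w'\in N$ congruent to $\Phi(w)n^k$ modulo $\overline V$. Then $[w']\equiv[w]\pmod\Omega$, because $\Phi$ acts trivially on homology and $[c]=0$. The trace in \eqref{lef} can be computed on $\overline V^{\mathrm{ab}}=V^{\mathrm{ab}}\otimes\wh\Z$, where $\overline V$ acts trivially. By \eqref{conj}, it is the same for $w$ and $w'$. Since $f_w$ has a fixed point, so does $f_{w'}$.

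Both fixed points lie over $x$. The deck group is transitive on this fibre, and two lifts of $f^k$ which agree at a point of $S_V$ are equal. So $f_{w'}$ is conjugate to $f_w$ by a deck transformation. That is, $w'\equiv qw\phi^k(q)^{-1}\pmod V$ for some $q\in N$. By the choice of $k$, reduction modulo $\overline U$ gives $\Phi(w_0)\equiv qw_0q^{-1}$.
\end{proof}

\subsection{Passing to a pair of pants}\label{ss:pants}

The passage to the four-punctured sphere comes from Asada's proof of the congruence subgroup property for $\aut(F_2)$ \cite{Asa}; see also \cite{BER}. We give explicit formulas.

Let $\Pi=\gen{x_1,x_2,x_3\mid x_1^2,x_2^2,x_3^2}$, and identify $N$ with its subgroup of index two on the basis $a=x_1x_2$, $b=x_2x_3$. Conjugation by $x_2$ inverts $a$ and $b$. So conjugation identifies $\wh\Pi$ with the preimage of $\{\pm I\}$ in $\aut(\wh N)$. Put $d=x_1x_2x_3$ and $d_i=x_idx_i$. Then $d^2=c$, and the normaliser of $\cgen c$ in $\wh\Pi=\wh N\cgen d$ is $\cgen d$.

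The normal closure $\Lambda$ of $d$ in $\Pi$ has quotient $(\Z/2)^2$. It is the four-punctured sphere group
\[
\Lambda=\gen{d,d_1,d_2,d_3\mid d_1dd_3d_2}.
\]
Killing $d$ in $\Lambda$ gives the group of a pair of pants,
\[
P=\gen{d_1,d_2,d_3\mid d_1d_3d_2}.
\]
Call an automorphism of $\wh P$ \emph{peripheral} if it permutes the conjugacy classes of the three subgroups $\cgen{d_i}$.

Let $\mathcal A\le\aut(\wh N)$ be the closed subgroup of automorphisms which preserve $\cgen c$ and commute with $-I$ in $\out(\wh N)$. Let $\mathcal O$ be its image in $\out(\wh N)$. Recall Sanov's group $\Delta=\gen{U(2),L(2)}$.

\begin{lemma}\label{theta}
There is a continuous homomorphism $\theta\colon\mathcal O\to\aut(\wh P)$ whose values are peripheral, and which maps $\Delta\le\mathcal O$ isomorphically onto $\mathrm{Inn}(P)$.
\end{lemma}

\begin{proof}
The group $\mathcal A$ normalises $\wh\Pi$, and its action on $\wh\Pi$ extends its action on $\wh N$. It preserves $\cgen d$, the normaliser of $\cgen c$. So it preserves $\wh\Lambda$ and acts on $\wh P$. The $\wh\Pi$-conjugates of $\cgen d$ form four $\wh\Lambda$-conjugacy classes, represented by $\cgen d$ and the $\cgen{d_i}$. The group $\mathcal A$ fixes the first class and permutes the others, so its action on $\wh P$ is peripheral. The inner automorphisms in $\mathcal A$ are conjugations by elements of $\cgen c$, which act trivially on $\wh P$. This defines $\theta$.

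Let $\tau_1\in\aut(\Pi)$ conjugate $x_1,x_2$ by $x_1x_2$ and fix $x_3$. Let $\tau_2$ conjugate $x_2,x_3$ by $x_2x_3$ and fix $x_1$. Both fix $d$. They send $(a,b)$ to $(a,a^2b)$ and $(ab^{-2},b)$ respectively, so they represent $U(2)$ and $L(-2)$. Moreover,
\[
\tau_1(x_1)=dd_3x_1,\qquad\tau_2(x_3)=d_1dx_3.
\]
Thus in $P$ the map $\tau_1$ fixes $d_3$ and conjugates $d_1$ by $d_3$, while $\tau_2$ fixes $d_1$ and conjugates $d_3$ by $d_1$. So $\theta(\tau_1)=\ad_{d_3}$ and $\theta(\tau_2)=\ad_{d_1}$, and these form a basis of $\mathrm{Inn}(P)$.
\end{proof}

\subsection{Counting crossings}

Let $X$ be a pair of pants with $\pi_1X=P$. Its spine is the planar graph $\Theta$ with two vertices and three edges joining them. The universal cover $Y$ of $\Theta$ is a planar trivalent tree. The group $P$ acts freely on $Y$ and preserves the planar structure.

A \emph{boundary line} in $Y$ is a line which always turns in the same direction. Every path of length two lies in exactly one boundary line. The stabiliser of a boundary line is generated by a translation of length two. At each vertex of a boundary line there is a \emph{third edge} leaving it, and all third edges lie on the same side. Two lines \emph{cross} if their four ends are distinct and linked in the circular order on $\partial Y$.

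Let $H\le P$ be finitely generated and non-cyclic, and let $C\subseteq Y$ be its minimal invariant subtree. Call $g\in P$ \emph{crossing} if some line in $C$ crosses some line in $gC$. This depends only on $HgH$. We put
\begin{align*}
v(H)&=\text{the number of vertices of }H\backslash C,\\
\ell(H)&=\text{the number of crossing double cosets }HgH.
\end{align*}
The finite graph $H\backslash C$, with its immersion into $\Theta$, determines $H$ up to conjugacy. So only finitely many conjugacy classes have a given value of $v$.

Boggi and Zalesskii \cite{BZ} showed that the homology of finite covers detects intersections of closed curves; see also \cite{WX}. The next proposition applies their idea to subgroups.

\begin{proposition}\label{count}
Let $H_0,H\le P$ be finitely generated and non-cyclic. If $\beta(\overline{H_0})=\overline H$ for a peripheral $\beta\in\aut(\wh P)$, then $\ell(H)\le v(H_0)^2$.
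\end{proposition}

\begin{proof}
For a standard $U\le P$, let $X_U$ be the corresponding cover of $X$, and let $X_U^+$ be the closed surface obtained by capping its boundary with discs. Let $W\le H_1(X_U^+;\Z)$ be the image of $H\cap U$. Define $n_U(H)$ to be the number of double cosets $HgHU$ for which $W$ and $gW$ are not orthogonal under the intersection form. We show that
\[
n_U(H)=n_U(H_0)\le v(H_0)^2\quad\text{for all $U$},\qquad \ell(H)\le\sup_Un_U(H).
\]

\textbf{Invariance.}
Since $\beta$ is peripheral and preserves $\overline U$, it induces an automorphism of the completion of $\pi_1X_U^+$. We may assume that $X_U^+$ has positive genus. Surface groups are good in the sense of Serre, so the second cohomology of this completion with coefficients in $\Z/2^k$ is $\Z/2^k$. Hence $\beta$ preserves the cup product up to a unit, and so it preserves the intersection form on $H_1(X_U^+;\Z_2)$ up to a unit. It carries the image of $\overline{H_0}\cap\overline U$ to that of $\overline H\cap\overline U$, compatibly with the induced automorphism of $P/U$. Thus $n_U(H)=n_U(H_0)$.

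\textbf{Upper bound.}
The classes in $W$ and $gW$ are carried by the images of $C$ and $gC$ in the spine $U\backslash Y$. If these images are disjoint, then $W$ and $gW$ are orthogonal. So every double coset counted by $n_U(H)$ contains an element $g'$ with $C\cap g'C\ne\emptyset$. Since $P$ acts freely on vertices, such elements form at most $v(H)^2$ double cosets of $H$. Hence $n_U(H)\le v(H)^2$, and likewise for $H_0$.

\textbf{Lower bound.}
Let $g$ be crossing. A crossing is visible on finite segments, and every finite segment of $C$ lies on the axis of an element of $H$. So there are elements of $H$ and of $gHg^{-1}$ whose axes $A_1,A_2$ cross. Orient the axes, and let $Z_1,Z_2$ be their cyclic stabilisers in $P$. The elements $k\in P$ for which $kA_2$ crosses $A_1$ form finitely many double cosets $Z_1kZ_2$. By Proposition~\ref{facts}(b), every sufficiently small $U$ misses all of these except $Z_1Z_2$.

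Consider the closed curves in $X_U$ given by generators of $Z_1\cap U$ and $Z_2\cap U$. Their algebraic intersection number is the signed count of crossings of $A_1$ with lines $kA_2$, $k\in U$, taken modulo $Z_1\cap U$. Here $k\in Z_1Z_2$, so every such crossing is a $Z_1$-translate of the crossing of $A_1$ with $A_2$. They all have the same sign, and there is at least one. So the intersection number is non-zero. Non-zero multiples of the two classes lie in $W$ and $gW$, which are therefore not orthogonal.

By Proposition~\ref{facts}(b) again, any finite set of distinct crossing double cosets stays distinct modulo every sufficiently small $U$. This gives the lower bound.
\end{proof}

\begin{proposition}\label{proper}
If $H\le P$ has rank $r\ge2$, then $v(H)$ is bounded in terms of $r$ and $\ell(H)$.
\end{proposition}

\begin{proof}
The graph $H\backslash C$ has $2r-2$ vertices of valence three, joined by $3r-3$ arcs whose interior vertices have valence two. Let $\sigma\subset C$ be a lift of one of these arcs. It suffices to bound the length of $\sigma$.

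\textbf{Step 1: spirals are short.}
Suppose that $\sigma$ shares a segment of length $p\ge2$ with a boundary line $\lambda$. Identify the vertices of $\lambda$ with $\Z$, and let $u\in P$ act on it by $s\mapsto s+2$. Put $H_\lambda=H\cap\gen u$. Let $D\subset\Z$ be the set of vertices of $\lambda$ whose third edge lies in $C$.

The tree $C$ has no leaves, and no ray all of whose vertices have valence two. So $D$ has points on both sides of the shared segment, and there are consecutive elements $s_1<s_2$ of $D$ with $s_2-s_1\ge p$. As $D$ is $H_\lambda$-invariant, every non-trivial element of $H_\lambda$ translates by at least $p$.

Some line in $C$ enters $\lambda$ at $s_1$ and leaves it at $s_2$. For $1\le j\le p/2-1$ we have $s_1<s_1+2j<s_2<s_2+2j$, so this line crosses its translate by $u^j$. Thus $u^j$ is crossing. We show that most of these elements lie in different double cosets.

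Apart from at most two endpoints of $C\cap\lambda$, the points of $D$ have valence three in $C$. A vertex together with its third edge determines $\lambda$. Hence $D$ consists of at most $3(2r-2)+2\le6r$ orbits of $H_\lambda$. So at most $36r^2$ of our values of $j$ satisfy $2j\in D-D$. Discard them. For each remaining $j$, the subtree $C\cap u^jC$ contains $[s_1+2j,s_2]$, which has length at least two. It contains no third edge, so it lies in $\lambda$.

Suppose $u^{j'}=h_1u^jh_2$ for two remaining values, with $h_1,h_2\in H$. Then
\[
h_1(C\cap u^jC)=C\cap u^{j'}C,
\]
so $h_1$ preserves $\lambda$. Thus $h_1$, $h_2$ and $u^{j'-j}$ lie in $H_\lambda$, which forces $j=j'$. We conclude that $\ell(H)\ge p/2-2-36r^2$. Hence $p\le p_0:=2\ell(H)+72r^2+4$.

\textbf{Step 2: long segments cross themselves.}
Let $\tau\subset\sigma$ be a segment with $2p_0+5$ interior vertices. We find $g\in P$ such that $\tau$ and $g\tau$ cross along a segment $\tau\cap g\tau$ which is contained in the interior of both.

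Record the turns of $\tau$ as a word in $L$ and $R$. By Step~1, runs of equal letters have length less than $p_0$. So, up to exchanging the letters, the word contains either $RL^kR$ with $k\ge2$, or $LRLRL$.

In the first case, $\tau$ enters a boundary line at $0$ and leaves it at $k+1$, in suitable coordinates. Its translate by two along this line enters at $2$ and leaves at $k+3$. The two segments cross along $[2,k+1]$.

In the second case, let $e_1,\dots,e_4$ be the edges between the five turns. A path which turns alternately left and right runs cyclically through the three edges of $\Theta$. So $ge_4=e_1$ for some $g\in P$. At the ends of $e_1$, the path $\tau$ turns $L$ and then $R$. The path $g\tau$ turns $R$ and then $L$, in whichever direction it is traversed. So the two segments cross along $e_1$.

\textbf{Step 3: counting.}
The element $g$ from Step~2 is crossing, because $\tau$ extends to a line in $C$. The interior vertices of $\tau$ have valence two in $C$, so $C\cap gC=\tau\cap g\tau$. The image of $C\cap gC$ in $H\backslash C$ depends only on $HgH$, and the interior of $\sigma$ embeds in $H\backslash C$. So segments $\tau\subset\sigma$ with disjoint interiors give different double cosets. Therefore $\sigma$ has length less than $(\ell(H)+1)(2p_0+6)$.
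\end{proof}

\subsection{Proof of Theorem~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{C}]
If $T_0$ is virtually cyclic, project to $\GL_2(\wh\Z)$ and apply Lemma~\ref{cyclic}. So assume it is not, and let $\alpha\in\aut(\wh N)$ conjugate $\cl(T_0)$ to $\cl(T)$ in $\out(\wh N)$.

Put $T_0'=T_0\cap\Gamma(4)$ and $T'=T\cap\Gamma(4)$. Their closures are the intersections of $\cl(T_0)$ and $\cl(T)$ with the kernel of $\out(\wh N)\to\GL_2(\Z/4)$, which is open and normal. So $\alpha$ conjugates $\cl(T_0')$ to $\cl(T')$.

The group $T_0'$ is non-abelian free, so it contains an element $\phi$ of trace greater than $2$. Represent it by an automorphism fixing $c$. Every element of $\cl(T')$ preserves the conjugacy class of $c$, and in particular $\alpha\phi\alpha^{-1}$ does. By Lemma~\ref{puncture} we may change $\alpha$ by an inner automorphism so that it preserves $\cgen c$.

The automorphism $\iota=\ad_d$ of $\wh N$ represents $-I$ and fixes $c$. In $\out(\wh N)$ it commutes with $\phi$, and also with $\alpha\phi\alpha^{-1}\in\cl(T')$. So $\Phi=\iota^{-1}\alpha^{-1}\iota\alpha$ satisfies the hypotheses of Proposition~\ref{centraliser} and is inner. Thus $\alpha\in\mathcal A$.

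Since $\Gamma(4)\le\Delta$, Lemma~\ref{theta} identifies $T_0'$ and $T'$ with finitely generated subgroups $H_0$ and $H$ of $P\cong\mathrm{Inn}(P)$. As $\theta$ is continuous and $\wh P$ has trivial centre, the peripheral automorphism $\beta=\theta(\alpha)$ sends $\overline{H_0}$ to $\overline H$. By Proposition~\ref{facts}(a), $H$ has the same rank as $H_0$. Proposition~\ref{count} gives $\ell(H)\le v(H_0)^2$, and Proposition~\ref{proper} then bounds $v(H)$ in terms of $H_0$.

So there are finitely many possibilities for $H$ up to conjugacy in $P$, and hence for $T'$ up to conjugacy in $\Delta$. Finally, $T$ lies between $T'$ and its normaliser in $\GL_2(\Z)$, in which $T'$ has finite index.
\end{proof}

\section{Final results}\label{s:final}

\begin{proof}[Proof of Theorem~\ref{A}]
The completions are isomorphic by Proposition~\ref{same}. By Proposition~\ref{finitetoone}, each isomorphism type occurs only finitely often among the $G_{\varphi_i}$.
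\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N=F_n$ with $n\ge3$, or $N=\Sigma_g$ with $g\ge2$. By Proposition~\ref{embed}, $\out(N)$ has a subgroup $T\cong B*F_{m-2}$. Two surjections $F_m\to T$ which are equivalent as maps to $\out(N)$ are T-equivalent, since the conjugating element normalises $T$. So Proposition~\ref{Tsystems} provides infinitely many inequivalent homomorphisms with image $T$, and Theorem~\ref{A} applies. For $N=\Z^n$ in the stated range, apply Theorem~\ref{A} to the homomorphisms of Proposition~\ref{Z3} if $m=2$, and to those of Proposition~\ref{Z2} if $m\ge3$.

In every case $G_\varphi$ is residually finite, by Section~\ref{s:aux}. It is of type $F$, being the fundamental group of a finite graph of finite aspherical complexes with $\pi_1$-injective attaching maps.

It remains to prove finiteness in the other cases. If $N$ is trivial or infinite cyclic, there are only finitely many homomorphisms $F_m\to\out(N)$. Otherwise $N=F_2$, or $N=\Z^2$ and $m=2$. Fix $\varphi_0$ and suppose $\wh{G_\varphi}\cong\wh{G_{\varphi_0}}$. By Proposition~\ref{converse}, $\cl(\im\varphi)$ is conjugate to $\cl(\im\varphi_0)$. For $N=\Z^2$ and $m=2$, Proposition~\ref{pairs} leaves finitely many equivalence classes for $\varphi$. For $N=F_2$, Theorem~\ref{C} leaves finitely many conjugacy classes for $\im\varphi$, and by Lemma~\ref{nielsen} each accounts for finitely many equivalence classes of $\varphi$. In both cases there are finitely many groups $G_\varphi$ up to isomorphism.
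\end{proof}

\end{document}
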